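\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Convergence of the Ginzburg-Landau approximation]
{A short proof of the convergence of the Ginzburg-Landau approximation
for the Ericksen-Leslie system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Feng, Hong and Mei on the general
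Ericksen-Leslie system in $\R^3$ with data in $H^1\times H^2_b$: the system is
locally well posed, and its Ginzburg-Landau approximation converges smoothly
up to the maximal existence time. When the penalty term is taken as an
unknown, the two systems form one family whose linearization has an inverse
bounded independently of the penalty parameter. Existence, uniqueness,
convergence and all higher order bounds then follow from the contraction
principle and the implicit function theorem. The convergence holds in the full
norm of strong solutions.
\end{abstract}

\maketitle

\section{Introduction}

The theory of Ericksen \cite{Er} and Leslie \cite{Le} describes a nematic
liquid crystal by a velocity $v$, a pressure $P$ and a director $u$ with values
in $S^2$. In $\R^3$ these satisfy
\begin{align}
&\p_tv+v\cdot\na v+\na P=\na\cdot(\sigma^E+\sigma^L),\qquad \dv v=0,
\label{EL1}\\
&u\times(\gamma_1N+\gamma_2Au-h)=0,\qquad |u|=1.\label{EL2}
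\end{align}
Here $A$ and $\Omega$ are the symmetric and antisymmetric parts of
$\na v=(\p_jv^i)$, and $(\na\cdot\sigma)_i=\p_j\sigma_{ij}$. With
$\dot u=\p_tu+v\cdot\na u$ and $N=\dot u-\Omega u$, the molecular field and the
two stresses are
\begin{align*}
h&=\na\cdot W_p(u,\na u)-W_u(u,\na u),\qquad
\sigma^E=-(\na u)^TW_p(u,\na u),\\
\sigma^L&=\alpha_1(u\cdot Au)\,u\otimes u+\alpha_2N\otimes u+\alpha_3u\otimes N
+\alpha_4A+\alpha_5(Au)\otimes u+\alpha_6u\otimes(Au).
\end{align*}
On unit vector fields, $W$ is the Oseen-Frank density
\[
k_1(\dv u)^2+k_2(u\cdot\curl u)^2+k_3|u\times\curl u|^2
+(k_2+k_4)\big[\tr(\na u)^2-(\dv u)^2\big],
\]
where $k_2>|k_4|$, $k_3>0$ and $2k_1>k_2+k_4$. As in \cite{FHM}, we work with a
coercive form of this density, defined for directors of any length; an explicit
one is given in \cite[(1.3)]{FGHHW}. Any such form may be used, since we assume
only that
\begin{equation}\label{W}
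W(n,p)=\tfrac12\,a(n)p:p,\qquad n\in\R^3,\quad p\in\R^{3\times3},
\end{equation}
where $a(n)$ is symmetric, positive definite and smooth in $n$. The Leslie
coefficients satisfy the conditions of \cite{FHM}:
\begin{equation}\label{Leslie}
\begin{gathered}
\gamma_1=\alpha_3-\alpha_2>0,\qquad
\gamma_2=\alpha_6-\alpha_5=\alpha_2+\alpha_3,\\
\alpha_1\ge0,\qquad\alpha_4>0,\qquad
\beta:=\alpha_5+\alpha_6-\gamma_2^2/\gamma_1\ge0.
\end{gathered}
\end{equation}

In three dimensions, Wang-Zhang-Zhang \cite{WZZ1} and Wang-Wang \cite{WW}
constructed local solutions for data of high Sobolev regularity. Hong-Li-Xin
\cite{HLX} treated data in $H^1\times H^2_b$ without the Leslie stress, and
Feng-Hong-Mei \cite{FHM} included this stress. On bounded domains,
Hieber-Pr\"uss \cite{HP} and Hieber-Li-Wilke \cite{HLW} obtained strong
solutions from maximal $L^p$-regularity.

Fix $b\in S^2$, and let $H^2_b$ be the set of maps $u:\R^3\to S^2$ with
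$u-b\in H^2(\R^3)$. For $k=1,2$ put
\[
\E_k=L^2(0,T;H^{k+1}(\R^3))\cap H^1(0,T;H^{k-1}(\R^3))
\subset C([0,T];H^k(\R^3)).
\]

\begin{defn}
A solution $(v,u)$ is \emph{strong} on $[0,T]$ if $v\in\E_1$, $u-b\in\E_2$ and
the equations hold almost everywhere. It is strong on $[0,T^*)$ if this is so
for each $T<T^*$. When $T^*<\infty$, a point $x_0$ is \emph{singular} if there
is no $r>0$ such that
\[
(v,\na u)\in L^\infty(0,T^*;H^1(B_r(x_0)))\cap L^2(0,T^*;H^2(B_r(x_0))).
\]
\end{defn}

The first result to be reproved is \cite[Theorem 1]{FHM}.

\begin{theorem}\label{thm1}
Let $v_0\in H^1(\R^3)$ with $\dv v_0=0$, and let $u_0\in H^2_b$. Then
\eqref{EL1}-\eqref{EL2} has a unique strong solution with these data on a
maximal interval $[0,T^*)$. There is $\ve_0>0$, depending only on $W$ and the
Leslie coefficients, such that if $T^*<\infty$, then for every $R>0$
\begin{equation}\label{conc1}
\limsup_{t\to T^*}\ \sup_{x_0\in\R^3}\int_{B_R(x_0)}|v|^3+|\na u|^3\,dx\ge\ve_0,
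\end{equation}
and at every singular point $x_0$
\begin{equation}\label{conc2}
\limsup_{t\to T^*}\int_{B_R(x_0)}|v|^3+|\na u|^3\,dx\ge\ve_0.
\end{equation}
\end{theorem}

In \cite{FHM} the criterion is stated as \eqref{conc2}, without a definition of
singular points, while the argument there addresses \eqref{conc1}. We prove
both. Neither that argument nor ours rules out that the concentration in
\eqref{conc1} leaves every bounded set.

Lin and Liu \cite{LL1,LL2} proposed to relax the constraint $|u|=1$ by a
Ginzburg-Landau penalty. Their approximation keeps \eqref{EL1} and replaces
\eqref{EL2} by
\begin{equation}\label{GL}
\gamma_1N+\gamma_2Au=h+\ve^{-2}(1-|u|^2)u,\qquad\ve>0.
\end{equation}
Its convergence up to the time $T^*$ was proved in \cite{HLX} in the absence of
the Leslie stress. The general case, with smooth convergence for positive
times, is the main result \cite[Theorem 2]{FHM}. We prove it in the following
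form.

\begin{theorem}\label{thm2}
Let $(v_0,u_0)$, $(v,u)$ and $T^*$ be as in Theorem \ref{thm1}. For every
$\ve>0$, the system \eqref{EL1}, \eqref{GL} has a unique strong solution
$(v_\ve,u_\ve)$ with data $(v_0,u_0)$ on a maximal interval $[0,T^*_\ve)$. The
limit solution $(v,u)$ is smooth in $\R^3\times(0,T^*)$. For each $T<T^*$ there
is $\ve_T>0$ such that $T^*_\ve>T$ for $\ve\le\ve_T$, and as $\ve\to0$,
\begin{align}
(\na u_\ve,v_\ve)&\to(\na u,v)&&\text{in }C([0,T];H^1(\R^3))\cap
L^2(0,T;H^2(\R^3)),\label{con1}\\
(u_\ve,v_\ve)&\to(u,v)&&\text{in }C^k(\R^3\times[\tau,T])
\text{ for all }k\ge0,\ \tau\in(0,T).\label{con2}
\end{align}
\end{theorem}

Here \eqref{con1} has one more derivative than the corresponding statement in
\cite{FHM}, and \eqref{con2} is uniform on all of $\R^3$.

The proof in \cite{FHM} estimates the nonlinear approximate solutions directly.
Localized energy estimates, a pressure estimate and a covering argument give a
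uniform existence time. The limit is taken by compactness, higher derivatives
are bounded by an induction with commutator estimates, and energy identities
allow the process to be restarted until it reaches $T$. Related schemes are
used for the Beris-Edwards system in \cite{FHM2} and for the stochastic
Ericksen-Leslie system in \cite{FGHHW}.

We replace these steps by one linear estimate. Take
$\lambda=\ve^{-2}(|u|^2-1)$ as an unknown. Then $\ve$ occurs only in the
equation $|u|^2-1=\ve^2\lambda$, where it multiplies a linear term, and
$\ve=0$ gives the Ericksen-Leslie system. Testing with
$\p_tw-\delta\Delta w$, where $w$ is the variation of the director, shows that
the linearized system has an inverse bounded uniformly in $\ve\ge0$
(Proposition \ref{linear}). Hence every good approximate solution is close to
an exact one. Applied to the heat extension of the data, this gives local
existence. Applied to the limit solution, it gives convergence on all of
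$[0,T]$ at once. The higher derivatives are obtained by differentiating with
respect to the parameters of a change of variables.

Several of these ideas are borrowed. The common saddle-point form of the two
systems was used for finite element methods by Badia, Guill\'en-Gonz\'alez and
Guti\'errez-Santacreu \cite{BGG}. The passage from a uniform linear inverse to
nonlinear convergence is classical; see \cite{BRR}. Wang-Zhang-Zhang
\cite{WZZ2} construct solutions of the Beris-Edwards system around a given
smooth Ericksen-Leslie solution, by a Hilbert expansion. The change of
variables is Angenent's parameter trick \cite{An}, in a space-time form as in
\cite{EPS,KL}. The use of local $L^3$ smallness for Theorem \ref{thm1} follows
\cite{HW,HM,FHM}. Our contribution is the uniform linear estimate and the
reduction of both theorems to it and to the energy inequality behind it. No
result of the papers just cited is used in the proofs.

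Section 2 contains the linear estimate. Section 3 gives existence and
uniqueness for both systems and proves Theorem \ref{thm1}. Section 4 proves
Theorem \ref{thm2}, and does not depend on the blow-up criterion.

\section{A priori estimates}

We write $\|\cdot\|$ and $\|\cdot\|_k$ for the norms of $L^2(\R^3)$ and
$H^k(\R^3)$, and $L^2H^k$ for $L^2(0,T;H^k(\R^3))$. Integrals without a domain
are over $\R^3$, $\PP$ is the Leray projection, and $O(f)$ denotes a function
bounded pointwise by $Cf$. Constants may always depend on $W$ and the Leslie
coefficients.

Put $\kappa=\ve^2/2$ and $\Sigma=\sigma^L+\sigma^E-v\otimes v$. Both systems
take the form
\begin{equation}\label{sys}
\p_tv-\PP\na\cdot\Sigma=0,\qquad
\gamma_1N+\gamma_2Au-h+\lambda u=0,\qquad
\tfrac12(|u|^2-1)=\kappa\lambda,
\end{equation}
for $z=(v,u,\lambda)$ with $\dv v=0$. For $\kappa>0$ this is \eqref{EL1},
\eqref{GL}. For $\kappa=0$ it is \eqref{EL1}-\eqref{EL2}, with
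$\lambda=u\cdot(h-\gamma_1N-\gamma_2Au)$. In both cases
$\na P=(I-\PP)\na\cdot\Sigma$.

Let $S_n(B,d)$ and $G_n(B,d)$ denote $\sigma^L$ and $\gamma_1N+\gamma_2Au$ with
$(u,\na v,\dot u)$ replaced by $(n,B,d)$. They are linear in $(B,d)$. If
$B=A+\Omega$ and $N=d-\Omega n$, then \eqref{Leslie} gives
\[
S_n:B=\alpha_1(n\cdot An)^2+\alpha_4|A|^2+(\alpha_5+\alpha_6)|An|^2
+\gamma_2N\cdot An-G_n\cdot\Omega n.
\]
Adding $G_n\cdot d=G_n\cdot N+G_n\cdot\Omega n$, we get the usual dissipation
identity
\[
S_n:B+G_n\cdot d=\alpha_1(n\cdot An)^2+\alpha_4|A|^2+\beta|An|^2
+\gamma_1^{-1}|G_n|^2 ,
\]
for $n$ of any length. Now $|d|\le C(|G_n|+|B|)$ for bounded $n$, and
$\|\na V+\na V^T\|^2=2\|\na V\|^2+2\|\dv V\|^2$. Hence, for all $V\in H^1$ and
$d\in L^2$,
\begin{equation}\label{coer}
\int S_n(\na V,d):\na V+G_n(\na V,d)\cdot d\ \ge\ c_0(\|\na V\|^2+\|d\|^2),
\end{equation}
where $c_0>0$ depends only on an upper bound for $|n|$.

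For any triple $\zeta=(V,w,\mu)$ define
\begin{gather*}
U(\zeta)=(V,\na w),\qquad\Lambda(\zeta)=(\na V,\p_tw,\na^2w,\mu),\\
S_n\zeta=S_n(\na V,\p_tw),\qquad
L_n\zeta=G_n(\na V,\p_tw)-a(n)\na^2w+\mu n,
\end{gather*}
where $a(n)\na^2w$ is the second order part of $\na\cdot(a(n)\na w)$. Both
$S_n\zeta$ and $L_n\zeta$ are linear in $\Lambda(\zeta)$, with coefficients
smooth in $n$. In this notation
\begin{equation}\label{struct}
\Sigma=S_uz+Q_1(u,U),\qquad
\gamma_1N+\gamma_2Au-h+\lambda u=L_uz+Q_2(u,U),
\end{equation}
where $Q_1,Q_2$ are quadratic in $U=U(z)$, with coefficients smooth in $u$.

The next lemma is the energy inequality on which the paper rests. It does not
require $\dv V=0$.

\begin{lemma}\label{basic}
Let $n\in b+\E_2$ and $\kappa\ge0$ satisfy $|n|\le M$ and
$|n|^2+\kappa\ge1/M$. There are $\delta,c,C>0$, depending only on $M$, with the
following property. Put
\[
\cH=\p_t-\delta\Delta,\qquad K_n\zeta=n\cdot\cH w-\kappa\cH\mu,\qquad
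I(w)=\int(|\p_tn|+|\na n|^2)|\na w|^2 .
\]
If $\zeta=(V,w,\mu)$ with $V\in L^2H^1$, $\mu\in L^2L^2$ and
$w,\kappa\mu\in\E_1$, then
\begin{multline}\label{basicineq}
\frac d{dt}\int\Big(W(n,\na w)+\frac\kappa2\mu^2\Big)+c\|\Lambda(\zeta)\|^2\\
\le\int S_n\zeta:\na V
+C\big(\|L_n\zeta\|^2+\|K_n\zeta\|^2+\kappa\|\mu\|^2+I(w)\big).
\end{multline}
\end{lemma}

\begin{proof}
Write $G=G_n(\na V,\p_tw)$ and $D^2=\|\na V\|^2+\|\p_tw\|^2$. We multiply
\begin{equation}\label{divform}
G-\na\cdot(a(n)\na w)+\mu n=L_n\zeta+O(|\na n||\na w|)
\end{equation}
by $\cH w$, with $\delta\le1$, and integrate. By \eqref{coer} and \eqref{W},
after decreasing $c_0$, the three terms on the left give
\begin{align*}
\int G\cdot\cH w&\ge c_0D^2-\int S_n\zeta:\na V-C\delta D\|\na^2w\|,\\
-\int\na\cdot(a(n)\na w)\cdot\cH w
&=\int a(n)\na w:\na\p_tw+\delta\int\p_k(a(n)\na w):\na\p_kw\\
&\ge\frac d{dt}\int W(n,\na w)+c_0\delta\|\na^2w\|^2-CI(w),\\
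\int\mu n\cdot\cH w
&=\int\mu K_n\zeta+\frac\kappa2\frac d{dt}\|\mu\|^2+\delta\kappa\|\na\mu\|^2 .
\end{align*}
The integrations by parts are justified by the density of smooth functions in
$\E_1$. Fix $\delta$ so small that
$C\delta D\|\na^2w\|\le\frac{c_0}2(D^2+\delta\|\na^2w\|^2)$. The multiplier is
controlled by the definition of $L_n$:
\[
\|\mu\|^2\le M(\|\mu n\|^2+\kappa\|\mu\|^2)
\le C\big(\|L_n\zeta\|^2+D^2+\|\na^2w\|^2+\kappa\|\mu\|^2\big).
\]
Adding a small multiple of this bound produces $c\|\Lambda(\zeta)\|^2$ on the
left. The integral $\int\mu K_n\zeta$ and the contribution of the right side of
\eqref{divform} are at most
$C(\|K_n\zeta\|+\|L_n\zeta\|+I(w)^{1/2})\|\Lambda(\zeta)\|$. Young's inequality
gives \eqref{basicineq}.
\end{proof}

We now fix the function spaces. The norm of $\E_k$ is
\[
\|f\|_{\E_k}=\sup_{[0,T]}\|f\|_k+\|f\|_{L^2H^{k+1}}+\|\p_tf\|_{L^2H^{k-1}}.
\]
Let $z_b=(0,b,0)$ and
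\begin{align*}
X&=\{(V,w,\mu)\in\E_1\times\E_2\times L^2H^1:\ \dv V=0\},\\
X_0&=\{(V,w,\mu)\in X:\ V(0)=0,\ w(0)=0\},\\
Y&=\{(y_1,y_2,y_3)\in L^2L^2\times L^2H^1\times\E_2:\ \dv y_1=0,\ y_3(0)=0\}.
\end{align*}
We use the standard product inequalities
\begin{equation}\label{prod}
\|fg\|_k\le C\|f\|_2\|g\|_k\quad(k=1,2),\qquad
\|fg\|_{\E_2}\le C\|f\|_{\E_2}\|g\|_{\E_2},
\end{equation}
whose constants do not depend on $T$. We also use the standard fact that, for
smooth $\varphi$, the map $w\mapsto\varphi(b+w)-\varphi(b)$ preserves $\E_2$
and is smooth on $C([0,T];H^2)$, with each derivative bounded on bounded sets.

Let $\cF(z)$ be the triple of left sides in \eqref{sys}, so that the system
reads
\[
\cF(z)=(0,0,\kappa\lambda).
\]
By \eqref{struct} and \eqref{prod}, $\cF$ is a smooth map from $z_b+X$ to
$L^2L^2\times L^2H^1\times\E_2$. Each of its derivatives is bounded on bounded
sets, independently of $T$. Moreover, $\cF$ does not depend on $\kappa$. The
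formulas for $\lambda$ show that the strong solutions of either system are
exactly the solutions of \eqref{sys} in $z_b+X$.

We call $\bar z=(\bar v,\bar u,\bar\lambda)$ \emph{$M$-admissible} for
$\kappa\ge0$ if
\[
T\le M,\qquad\|\bar z-z_b\|_X\le M,\qquad|\bar u|^2+\kappa\ge1/M.
\]

\begin{prop}\label{linear}
Let $\bar z$ be $M$-admissible for $\kappa\ge0$. For every $y\in Y$ there is a
unique $\zeta=(V,w,\mu)\in X_0$ with
\[
\cL_\kappa\zeta:=\cF'(\bar z)\zeta-(0,0,\kappa\mu)=y,
\]
and $\|\zeta\|_X\le C_M\|y\|_Y$, where $C_M$ depends only on $M$.
\end{prop}

\begin{proof}
\emph{Step 1: the estimate.} Write $n=\bar u$, $\bar U=U(\bar z)$,
$\bar\Lambda=\Lambda(\bar z)$ and $\Lambda=\Lambda(\zeta)$. By \eqref{struct},
the equation is
\[
\p_tV-\PP\na\cdot(S_n\zeta+R_1)=y_1,\qquad L_n\zeta+R_2=y_2,\qquad
n\cdot w-\kappa\mu=y_3,
\]
where $R_1,R_2$ are sums of products of the types $\varphi(n)w\bar\Lambda$,
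$\varphi(n)w\bar U\bar U$ and $\varphi(n)\bar U\,U(\zeta)$, with $\varphi$
smooth. The third equation shows that $\kappa\mu\in\E_2$ and $\kappa\mu(0)=0$.
Applying $\cH$ to it gives
\[
K_n\zeta+R_3=\cH y_3,\qquad R_3=\cH n\cdot w-2\delta\,\p_kn\cdot\p_kw .
\]
Set
\begin{gather*}
e=\|V\|_1^2+\|w\|_2^2+\kappa\|\mu\|_1^2,\qquad m=1+\|\bar\Lambda\|_1^2,\\
g=\|y_1\|^2+\|y_2\|_1^2+\|\cH y_3\|_1^2+me .
\end{gather*}
Then $e(0)=0$ and $\int_0^Tm\,dt\le C$. Since $\|\bar U\|_1\le C$ and
$\|\bar U\|_2^2\le Cm$, \eqref{prod} gives $\|R_j\|_1^2\le Cme$ for $j=1,2,3$.
So, with $f=\p_tV-\PP\na\cdot S_n\zeta$,
\begin{equation}\label{res}
\|f\|^2+\|L_n\zeta\|_1^2+\|K_n\zeta\|_1^2\le Cg .
\end{equation}
Also $|\p_tn|+|\na n|^2$ has $L^3$ norm at most $Cm^{1/2}$. By the H\"older and
Sobolev inequalities,
\begin{equation}\label{Ibound}
I(w)\le Cg,\qquad I(\p_kw)\le Cg^{1/2}\|\na\Lambda\|.
\end{equation}

Let $\cE(\zeta)=\int\frac12|V|^2+W(n,\na w)+\frac\kappa2\mu^2$. Testing the
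definition of $f$ with $V$ gives
$\frac12\frac d{dt}\|V\|^2+\int S_n\zeta:\na V=\int f\cdot V$. We add
\eqref{basicineq}. The stress terms cancel, and we obtain
\begin{equation}\label{level0}
\frac d{dt}\cE(\zeta)+c\|\Lambda\|^2\le Cg .
\end{equation}

We do the same for $\p_k\zeta$. The commutators of $\p_k$ with $S_n$, $L_n$ and
$K_n$, applied to $\zeta$, are $O(|\na n||\Lambda|)$. Therefore
\[
\frac12\frac d{dt}\|\p_kV\|^2+\int S_n\p_k\zeta:\na\p_kV
\le C\big(\|f\|+\||\na n|\Lambda\|\big)\|\na\Lambda\|.
\]
Adding \eqref{basicineq} for $\p_k\zeta$, summing over $k$, and using
\eqref{res}, \eqref{Ibound} and Young's inequality, we get
\[
\frac d{dt}\sum_k\cE(\p_k\zeta)+c\|\na\Lambda\|^2\le Cg+C\||\na n|\Lambda\|^2 .
\]
Since $\||\na n|\Lambda\|^2\le\|\na n\|_{L^6}^2\|\Lambda\|_{L^3}^2
\le C\|\Lambda\|\|\na\Lambda\|$, this implies
\begin{equation}\label{level1}
\frac d{dt}\sum_k\cE(\p_k\zeta)+c\|\na\Lambda\|^2\le Cg+C\|\Lambda\|^2 .
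\end{equation}

Finally, $\frac d{dt}\|w\|^2\le e+\|\Lambda\|^2$. For a large constant $C_1$,
the quantity $\tilde e=\|w\|^2+\sum_k\cE(\p_k\zeta)+C_1\cE(\zeta)$ is
comparable to $e$, and \eqref{level0}, \eqref{level1} give
$\tilde e'+c\|\Lambda\|_1^2\le Cg$. By Gronwall's inequality,
\[
\sup_{[0,T]}e+\int_0^T\|\Lambda\|_1^2\,dt\le C\|y\|_Y^2 .
\]
Together with $\|\p_tV\|\le\|f\|+C\|\Lambda\|_1$, this proves the estimate, and
hence uniqueness.

\emph{Step 2: existence for $\kappa>0$.} Let $X_1$ be the Banach space of
$\zeta\in X_0$ with $\mu\in\E_2$ and $\mu(0)=0$. By the $L^2$ theory of the
heat equation,
\[
\cL^0\zeta=(\p_tV-\Delta V,\ \p_tw-\Delta w,\ -\kappa\mu)
\]
is an isomorphism from $X_1$ onto $Y$. Consider
$\cL^s=s\cL_\kappa+(1-s)\cL^0$ for $0\le s\le1$. It has the same form as
$\cL_\kappa$, with three changes:
\begin{itemize}
\item $S_n(B,d)$, $G_n(B,d)$ and $a(n)$ are replaced by their convex
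combinations with $B$, $d$ and the identity, which preserves \eqref{coer} and
the positivity of $a$;
\item $\mu n$ and $n\cdot w$ become $\mu\,sn$ and $sn\cdot w$, where
$|sn|^2+\kappa\ge\kappa$;
\item the terms $R_j$ are multiplied by $s$.
\end{itemize}
So Lemma \ref{basic} and Step 1 apply to $\cL^s$, with constants that depend on
$\kappa$ but not on $s$. The third equation then bounds $\mu$ in $\E_2$, and we
obtain $\|\zeta\|_{X_1}\le C\|\cL^s\zeta\|_Y$ for all $s$. By the method of
continuity \cite[Theorem 5.2]{GT}, such a uniform bound implies that $\cL^1$ is
onto if $\cL^0$ is.

\emph{Step 3: existence for $\kappa=0$.} In this case $\bar z$ is
$M$-admissible for every $\kappa'>0$. By Step 1, the solutions of
$\cL_{\kappa'}\zeta=y$ are bounded in the reflexive space $X_0$. Any weak limit
as $\kappa'\to0$ solves $\cL_0\zeta=y$.
\end{proof}

\section{Local existence}

We first show that an approximate solution of \eqref{sys} is close to an exact
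one, uniformly in $\kappa$.

\begin{lemma}\label{newton}
For each $M$ there is $\eta_M>0$ with the following property. Let $\bar z$ be
$M$-admissible for $\kappa\ge0$, and suppose that
$r=\cF(\bar z)-(0,0,\kappa\bar\lambda)$ belongs to $Y$, with
$\|r\|_Y\le\eta_M$. Then \eqref{sys} has a solution $z\in\bar z+X_0$ with
$\|z-\bar z\|_X\le2C_M\|r\|_Y$.
\end{lemma}

\begin{proof}
The remainder $\cR(\zeta)=\cF(\bar z+\zeta)-\cF(\bar z)-\cF'(\bar z)\zeta$ does
not involve $\kappa$. It maps $X_0$ to $Y$, since its third component is
$\frac12|w|^2$. On the unit ball of $X_0$,
\begin{equation}\label{quad}
\|\cR(\zeta)-\cR(\zeta')\|_Y
\le C(M)(\|\zeta\|_X+\|\zeta'\|_X)\|\zeta-\zeta'\|_X .
\end{equation}
Now $\bar z+\zeta$ solves \eqref{sys} if and only if
$\zeta=-\cL_\kappa^{-1}(r+\cR(\zeta))$. If $\eta_M$ is small, Proposition
\ref{linear} and \eqref{quad} show that the right side is a contraction of the
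closed ball of radius $2C_M\|r\|_Y$ in $X_0$.
\end{proof}

\begin{prop}\label{wp}
Let $\kappa\ge0$, $v_0\in H^1$, $\dv v_0=0$ and $u_0-b\in H^2$. If $\kappa=0$,
assume also $|u_0|=1$. Then \eqref{sys} has a unique maximal strong solution
with data $(v_0,u_0)$. A solution in $z_b+X$ on a finite interval $[0,T]$
extends beyond $T$.
\end{prop}

\begin{proof}
Let $\bar v=e^{t\Delta}v_0\in\E_1$ and
$\tilde u=b+e^{t\Delta}(u_0-b)\in b+\E_2$. If $\kappa>0$, take
$\bar u=\tilde u$ and $\bar\lambda=(|\tilde u|^2-1)/(2\kappa)$. If $\kappa=0$,
then $|\tilde u|\ge\frac12$ for small $t$, because $H^2\subset L^\infty$, and
we take $\bar u=\tilde u/|\tilde u|$ and $\bar\lambda=0$. In both cases
$\bar z$ is $M$-admissible on all short intervals $[0,T]$, with one $M$, and
the third component of $r$ vanishes. The other two components are measured in
$L^2$ in time, so $\|r\|_Y\to0$ as $T\to0$. Lemma \ref{newton} gives a
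solution.

Suppose that two solutions $z,z'$ agree up to some time, which we translate to
$0$. Then $z$ is $M$-admissible on all short intervals $[0,T]$, with one $M$.
Linearizing at $z$, we see that $\zeta=z'-z\in X_0$ satisfies
$\cL_\kappa\zeta=-\cR(\zeta)$. Since $\|\zeta\|_X\to0$ as $T\to0$, Proposition
\ref{linear} and \eqref{quad} give $\|\zeta\|_X\le C\|\zeta\|_X^2$, and so
$\zeta=0$, for small $T$. By continuity in time, uniqueness follows.

The maximal solution is the union of all solutions. A solution in $z_b+X$ can
be restarted from $(v(T),u(T))\in H^1\times(b+H^2)$.
\end{proof}

The rest of this section concerns only the blow-up criterion. Let $z$ be the
maximal solution for $\kappa=0$, and write $U=U(z)$, $\Lambda=\Lambda(z)$. Test
the first equation of \eqref{sys} with $v$ and the second with $\dot u$. Since
$u\cdot\dot u=0$ and $\na\cdot\sigma^E=-\na W-(\na u)^Th$, we find
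\[
\frac d{dt}\int\Big(\frac12|v|^2+W(u,\na u)\Big)
+\int S_u(\na v,\dot u):\na v+G_u(\na v,\dot u)\cdot\dot u=0 .
\]
By \eqref{coer},
\begin{equation}\label{energy}
\sup_{t<T^*}\|U\|^2+\int_0^{T^*}\|\na v\|^2+\|\dot u\|^2\,dt<\infty .
\end{equation}

\begin{lemma}\label{local}
There is $\ve_0>0$ such that the following holds. Let $B_R=B_R(x_0)$, and
suppose that $\int_{B_R}|v|^3+|\na u|^3\,dx\le\ve_0$ for $t_0\le t<T^*$. Then
for $t_0\le s<T^*$,
\begin{multline}\label{localest}
\|\na U(s)\|^2_{L^2(B_{R/4})}+\int_{t_0}^s\|\Lambda\|^2_{H^1(B_{R/4})}\,dt\\
\le C_R\Big(\|U(t_0)\|^2_{H^1(B_R)}+\|U(s)\|^2_{L^2(B_R)}
+\int_{t_0}^s\!\int_{B_R}|\na v|^2+|\dot u|^2+|U|^2\Big).
\end{multline}
\end{lemma}

\begin{proof}
Put $Z=|\na U|+|U|^2$. The director equation gives
$\gamma_1\p_tu+\lambda u=O(Z)$, and the two terms on the left are orthogonal.
Hence $|\Lambda|\le CZ$. Let $\phi\in C_0^\infty(B_R)$ with $0\le\phi\le1$. By
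the H\"older and Sobolev inequalities,
\begin{equation}\label{small}
\|\phi|U|f\|\le C\ve_0^{1/3}\|\na(\phi f)\|\qquad\text{for }f\in H^1 .
\end{equation}

\emph{Step 1.} The director equation also gives
$a(u)\na^2u-\lambda u=O(|\na v|+|\dot u|+|U|^2)$. In particular,
$|\lambda|\le C(|\dot u|+Z)$. Multiply the equation by $\phi^2\Delta u$ and use
$u\cdot\Delta u=-|\na u|^2$. Two integrations by parts show that
\[
\int\phi^2a(u)\na^2u\cdot\Delta u\ge c\|\phi\na^2u\|^2
-C\int(\phi^2|U|^2+\phi|\na\phi||U|)|\na^2u| .
\]
Young's inequality now gives
\begin{equation}\label{step1}
\|\phi Z\|^2\le C\int_{B_R}|\na v|^2+|\dot u|^2+|\na\phi|^2|U|^2 ,
\end{equation}
where a term $C\|\phi|U|^2\|^2$ has been absorbed, for small $\ve_0$, by
\eqref{small} with $f=|U|$.

\emph{Step 2.} We apply Lemma \ref{basic}, with $n=u$ and $\kappa=0$, to
$\zeta_k=\phi\,\p_kz=(V_k,w_k,\mu_k)$. Put
\[
\rho=\phi|U|Z+|\na\phi|Z+|\na^2\phi||U|,
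\]
and let $\mathcal O$ denote any quantity bounded by
$C\|\rho\|(\|\phi\na\Lambda\|+\|\rho\|)$. The product rule and \eqref{struct}
give
\[
\Lambda(\zeta_k)=\phi\,\p_k\Lambda+O(\rho),\qquad
S_u\zeta_k=\phi\,\p_k\Sigma+O(\rho),\qquad L_u\zeta_k=O(\rho).
\]
In particular, $\phi|\na\Sigma|\le C(\phi|\na\Lambda|+\rho)$. Since
$u\cdot w_k=0$, we also have
$K_u\zeta_k=-\cH u\cdot w_k+2\delta\,\p_ju\cdot\p_jw_k=O(\rho)$. Next,
\[
I(w_k)\le C\int\phi^2|\na U|^3+C\|\rho\|^2
=-C\int U\cdot\p_j(\phi^2|\na U|\p_jU)+C\|\rho\|^2=\mathcal O .
\]
For the stress term we integrate by parts twice, and then use
$\curl(\phi^2\curl v)=-\phi^2\Delta v+\na\phi^2\times\curl v$:
\begin{align*}
\sum_k\int S_u\zeta_k:\na V_k
&=\sum_k\int\phi^2\p_k\Sigma:\na\p_kv+\mathcal O
=\int\phi^2(\na\cdot\Sigma)\cdot\Delta v+\mathcal O\\
&=-\int(\na\cdot\Sigma)\cdot\curl(\phi^2\curl v)+\mathcal O
=-\frac12\frac d{dt}\|\phi\curl v\|^2+\mathcal O .
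\end{align*}
The pressure does not appear, because the test field is divergence free. Thus
$\cE_\phi=\frac12\|\phi\curl v\|^2+\sum_k\int W(u,\na w_k)$ satisfies
\[
\cE_\phi'+c\|\phi\na\Lambda\|^2\le C\|\rho\|^2 .
\]
By \eqref{small} with $f=Z$, we have
$\|\phi|U|Z\|\le C\ve_0^{1/3}(\|\phi\na\Lambda\|+\|\rho\|)$. For small $\ve_0$
it follows that
\begin{equation}\label{step2}
\cE_\phi'+c\|\phi\na\Lambda\|^2\le C\int|\na\phi|^2Z^2+|\na^2\phi|^2|U|^2 .
\end{equation}
Moreover, $\|\phi\na U\|^2\le C\cE_\phi+C\||\na\phi|U\|^2$, since
$\|\na(\phi v)\|^2=\|\curl(\phi v)\|^2+\|\dv(\phi v)\|^2$. Integrate
\eqref{step2} in time with $\phi\in C_0^\infty(B_{R/2})$ equal to $1$ on
$B_{R/4}$. Then use \eqref{step1} with a cut-off equal to $1$ on $B_{R/2}$, and
recall that $|\Lambda|\le CZ$. This proves \eqref{localest}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Existence and uniqueness are the case $\kappa=0$ of Proposition \ref{wp}. Let
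$T^*<\infty$. If \eqref{conc2} fails for some $x_0$ and $R$, then Lemma
\ref{local} applies for some $t_0<T^*$. By \eqref{energy}, the right side of
\eqref{localest} is bounded in $s$, so $x_0$ is not singular.

If \eqref{conc1} fails for some $R$, then Lemma \ref{local} applies at every
$x_0$, with a common $t_0$. Cover $\R^3$ by balls $B_{R/4}(x_j)$ such that the
balls $B_R(x_j)$ have bounded overlap, and sum \eqref{localest} over $j$. With
\eqref{energy}, this gives $U\in L^\infty(0,T^*;H^1)$ and
$\Lambda\in L^2(0,T^*;H^1)$. By \eqref{struct} and \eqref{prod}, also
$\p_tv\in L^2(0,T^*;L^2)$. So $z\in z_b+X$ on $[0,T^*]$, and Proposition
\ref{wp} extends $z$ beyond $T^*$, a contradiction.
\end{proof}

\section{Smooth convergence of the Ginzburg-Landau system}

Proposition \ref{linear} also yields the higher order estimates. Below,
$\nu\in\mathbb N_0^4$ is a multi-index and $\p^\nu$ is a derivative in $(x,t)$.

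\begin{lemma}\label{higher}
Let $z$ be a solution of \eqref{sys} on $[0,T]$ that is $M$-admissible for
$\kappa\ge0$. Then $\|t^{|\nu|}\p^\nu z\|_X\le C(\nu,M)$ for all $|\nu|\ge1$.
\end{lemma}

\begin{proof}
For $\theta=(\xi,s)\in\R^3\times\R$ with $|\theta|<\frac12$, define
$\cF^\theta$ by replacing $\p_t$ in $\cF$ with
$(1+s)^{-1}(\p_t-\xi\cdot\na)$. On $z_b+X$, the terms $\xi\cdot\na v$ and
$\xi\cdot\na u$ lie in the same spaces as $\p_tv$ and $\p_tu$. Hence
$\cF^\theta$ is jointly smooth in $\theta$ and its argument, with derivatives
bounded on bounded sets. Linearize at $z$, and define
\[
\Psi(\theta,\zeta)=-\cL_\kappa^{-1}
\big[\cF^\theta(z+\zeta)-\cF(z)-\cF'(z)\zeta\big],\qquad\zeta\in X_0 .
\]
The bracket belongs to $Y$ and does not involve $\kappa$. So $\Psi$ is a smooth
map into $X_0$, and by Proposition \ref{linear} each of its derivatives at
$(0,0)$ is bounded in terms of its order and $M$. Also $\Psi(0,0)=0$ and
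$D_\zeta\Psi(0,0)=0$.

By the implicit function theorem, $\zeta=\Psi(\theta,\zeta)$ has a smooth
solution $\zeta(\theta)\in X_0$ for small $\theta$, with $\zeta(0)=0$. Apply
$\p_\theta^\nu$ to this identity at $\theta=0$. Since $D_\zeta\Psi(0,0)=0$, the
right side contains only derivatives of $\zeta$ of order less than $|\nu|$. By
induction,
\begin{equation}\label{theta}
\|\p_\theta^\nu\zeta(0)\|_X\le C(\nu,M).
\end{equation}

It remains to identify these derivatives. With $\zeta(\theta)=(V,w,\mu)$, the
fixed point equation says that
$\cF^\theta(z+\zeta(\theta))=(0,0,\kappa(\lambda+\mu))$. Define $\hat z$ by
\[
\hat z(x+t\xi,\,t+ts)=(z+\zeta(\theta))(x,t).
\]
By the chain rule, $\hat z$ is a strong solution of \eqref{sys} on
$[0,(1+s)T]$, with the same data as $z$. By uniqueness,
\[
(z+\zeta(\theta))(x,t)=z(x+t\xi,\,t+ts)\qquad\text{whenever }t,\ t+ts\in[0,T].
\]
Pair this identity with a test function on $\R^3\times(0,T)$ and differentiate
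at $\theta=0$. We find $\p_\theta^\nu\zeta(0)=t^{|\nu|}\p^\nu z$ as
distributions, so \eqref{theta} is the assertion.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
The maximal solutions $(v_\ve,u_\ve)$ are given by Proposition \ref{wp} with
$\kappa=\ve^2/2$. Fix $T<T^*$, and let $z=(v,u,\lambda)\in z_b+X$ be the
Ericksen-Leslie solution on $[0,T]$.

Choose $\lambda^j\in C_0^\infty(\R^3\times(0,T))$ converging to $\lambda$ in
$L^2H^1$. Let $\bar\lambda_\kappa=\lambda^{j(\kappa)}$, where
$j(\kappa)\to\infty$ so slowly as $\kappa\to0$ that
$\kappa\|\bar\lambda_\kappa\|_{\E_2}\to0$. The triples
$\bar z_\kappa=(v,u,\bar\lambda_\kappa)$ are $M$-admissible with one $M$. Since
$\cF(z)=0$, their residuals are
\[
\cF(\bar z_\kappa)-(0,0,\kappa\bar\lambda_\kappa)
=\big(0,\ (\bar\lambda_\kappa-\lambda)u,\ -\kappa\bar\lambda_\kappa\big),
\]
and these tend to $0$ in $Y$. For small $\kappa$, Lemma \ref{newton} therefore
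gives a solution $z_\kappa$ of \eqref{sys} on all of $[0,T]$, with data
$(v_0,u_0)$, and
\begin{equation}\label{Xconv}
\|z_\kappa-z\|_X\le\|z_\kappa-\bar z_\kappa\|_X
+\|\bar\lambda_\kappa-\lambda\|_{L^2H^1}\to0 .
\end{equation}
By Proposition \ref{wp}, $z_\kappa$ is the Ginzburg-Landau solution and
$T^*_\ve>T$. The convergence \eqref{con1} is contained in \eqref{Xconv}.

By \eqref{Xconv}, $|u_\ve|\to1$ uniformly. Hence $z$ and the $z_\kappa$, for
small $\kappa$, are $M$-admissible with one $M$. Fix $\tau\in(0,T)$ and put
$Q=\R^3\times(\tau,T)$. Lemma \ref{higher} bounds $z-z_b$ and $z_\kappa-z_b$ in
$H^k(Q)$ for every $k$, uniformly in $\kappa$. In particular, $z$ is smooth for
$0<t<T^*$. By interpolation and \eqref{Xconv},
\[
\|z_\kappa-z\|_{H^k(Q)}\le C\|z_\kappa-z\|_{L^2(Q)}^{1/2}
\|z_\kappa-z\|_{H^{2k}(Q)}^{1/2}\to0
\]
for every $k$. The Sobolev embedding on $Q$ gives \eqref{con2}.
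\end{proof}

\begin{thebibliography}{99}

\bibitem{An} S. B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy.
Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{BGG} S. Badia, F. Guill\'en-Gonz\'alez and J. V.
Guti\'errez-Santacreu, \emph{Finite element approximation of nematic liquid
crystal flows using a saddle-point structure}, J. Comput. Phys. \textbf{230}
(2011), 1686--1706.

\bibitem{BRR} F. Brezzi, J. Rappaz and P.-A. Raviart, \emph{Finite dimensional
approximation of nonlinear problems. Part I: Branches of nonsingular
solutions}, Numer. Math. \textbf{36} (1980), 1--25.

\bibitem{Er} J. L. Ericksen, \emph{Conservation laws for liquid crystals},
Trans. Soc. Rheol. \textbf{5} (1961), 23--34.

\bibitem{EPS} J. Escher, J. Pr\"uss and G. Simonett, \emph{A new approach to
the regularity of solutions for parabolic equations}, in: Evolution Equations,
Lecture Notes in Pure and Appl. Math. \textbf{234}, Dekker, 2003, 167--190.

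\bibitem{FGHHW} Z. Feng, J. F. Grotowski, M.-C. Hong, C. van der Heide and
J. Wu, \emph{Existence of strong solutions of the stochastic Ericksen-Leslie
system with general Frank constants}, arXiv:2612.04344.

\bibitem{FHM} Z. Feng, M.-C. Hong and Y. Mei, \emph{Convergence of the
Ginzburg-Landau approximation for the Ericksen-Leslie system}, SIAM J. Math.
Anal. \textbf{52} (2020), 481--523; we refer to the preprint arXiv:1804.08203.

\bibitem{FHM2} Z. Feng, M.-C. Hong and Y. Mei, \emph{Existence and convergence
of the Beris-Edwards system with general Landau-de Gennes energy},
arXiv:2112.04074.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, Springer, 2001.

\bibitem{HLW} M. Hieber, J. Li and M. Wilke, \emph{Nematic liquid crystals:
Ericksen-Leslie theory with general stress tensors}, arXiv:2505.11898.

\bibitem{HP} M. Hieber and J. Pr\"uss, \emph{Dynamics of the Ericksen-Leslie
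equations with general Leslie stress I: the incompressible isotropic case},
arXiv:1607.06599.

\bibitem{HW} J. L. Hineman and C. Wang, \emph{Well-posedness of nematic liquid
crystal flow in $L^3_{\rm uloc}(\R^3)$}, Arch. Ration. Mech. Anal.
\textbf{210} (2013), 177--218.

\bibitem{HLX} M.-C. Hong, J. Li and Z. Xin, \emph{Blow-up criteria of strong
solutions to the Ericksen-Leslie system in $\R^3$}, Comm. Partial Differential
Equations \textbf{39} (2014), 1284--1328.

\bibitem{HM} M.-C. Hong and Y. Mei, \emph{Well-posedness of the Ericksen-Leslie
system for the Oseen-Frank model in $L^3_{\rm uloc}(\R^3)$}, arXiv:1703.02214.

\bibitem{KL} H. Koch and T. Lamm, \emph{Geometric flows with rough initial
data}, Asian J. Math. \textbf{16} (2012), 209--235.

\bibitem{Le} F. M. Leslie, \emph{Some constitutive equations for liquid
crystals}, Arch. Rational Mech. Anal. \textbf{28} (1968), 265--283.

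\bibitem{LL1} F.-H. Lin and C. Liu, \emph{Nonparabolic dissipative systems
modeling the flow of liquid crystals}, Comm. Pure Appl. Math. \textbf{48}
(1995), 501--537.

\bibitem{LL2} F.-H. Lin and C. Liu, \emph{Existence of solutions for the
Ericksen-Leslie system}, Arch. Ration. Mech. Anal. \textbf{154} (2000),
135--156.

\bibitem{WW} M. Wang and W. Wang, \emph{Global existence of weak solution for
the 2-D Ericksen-Leslie system}, arXiv:1305.0622.

\bibitem{WZZ1} W. Wang, P. Zhang and Z. Zhang, \emph{Well-posedness of the
Ericksen-Leslie system}, Arch. Ration. Mech. Anal. \textbf{210} (2013),
837--855.

\bibitem{WZZ2} W. Wang, P. Zhang and Z. Zhang, \emph{Rigorous derivation from
Landau-de Gennes theory to Ericksen-Leslie theory}, SIAM J. Math. Anal.
\textbf{47} (2015), 127--158.

\end{thebibliography}

\end{document}
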